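\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}\xspace}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\alg}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\trycolor}{\alg{TryColor}}
\newcommand{\paired}{\alg{PairedTrial}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\Exp}{\operatorname{\mathsf{E}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde{O}}

\title{Fast Distance-2 Coloring by Signed Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

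\begin{abstract}
Flin, Halld\'orsson and Nolin [DISC'23] showed that a distance-2 coloring with $\Delta^2+1$ colors can be computed in $O(\log^6\log n)$ rounds of \congest. We give a short proof of their theorem.

The free colors of a node make up more than half of the $\ell_1$-norm of a vector that the node and its direct neighbors hold as a sum. Every node can therefore sample from its true palette with linear sketches. This leads to one algorithm for sparse nodes, dense nodes and low-degree graphs alike. The only distributed result used as a black box is a network decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}

In the \congest model, the nodes of an $n$-node graph $G=(V,E)$ have distinct $O(\log n)$-bit identifiers and work in synchronous rounds. In a round, $O(\log n)$ bits may cross each edge in each direction. Local computation is free. Nodes know $n$ and the maximum degree $\Delta$.

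A \emph{distance-2 coloring} is a proper coloring of $G^2$, the graph joining nodes at distance at most two in $G$. The greedy algorithm finds one with $\Delta^2+1$ colors. In \congest, the obstacle is that a node must avoid the colors of up to $\Delta^2$ nodes while hearing about them over only $\Delta$ links. It thus does not know its \emph{palette}, the set of colors still available to it.

\paragraph{Our Contribution.}
We give a new proof of the main theorem of Flin, Halld\'orsson and Nolin.

\begin{theorem}[\cite{FHN23}]\label{thm:main}
For every $n$-node graph of maximum degree $\Delta$, a distance-2 coloring with $\Delta^2+1$ colors can be computed with high probability in $O(\log^6\log n)$ rounds of \congest.
\end{theorem}

Our proof invokes no earlier coloring algorithm or coloring lemma. Besides textbook concentration bounds, it imports only the network decomposition of \cite{MPU23}, on which the original proof also depends. Like the original, the algorithm relies on unbounded local computation.

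\subsection{Related Work}

Distance-2 coloring with $\Delta^2+1$ colors was solved in $\poly(\log n)$ rounds in \cite{HKM20} and in $O(\log n)$ rounds in \cite{HKMN20}. After proving Theorem~\ref{thm:main}, its authors extended their methods to cluster graphs \cite{FHN25} and virtual graphs \cite{FHN24}. The latter work lowers the complexity to $O(\log^4\log n)$. We do not improve on that bound, as our aim is a simpler proof.

These three papers follow the framework of \cite{HSS18,CLP20,HKMT21,HKNT22}, which goes back to Reed \cite{Reed98}. They split the graph into sparse nodes and almost-cliques, and approximate the palette of a dense node by the set of colors unused in its almost-clique. Much of the effort goes into justifying this approximation. In \cite{FHN23}, it takes a colorful matching, a selection of outliers by pseudo-degrees, a data structure for querying the clique palette, and a case analysis balancing four sources of slack. Separate procedures then handle sparse nodes, moderately dense cliques, very dense cliques and low-degree instances. The present proof needs none of these.

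\subsection{Our Techniques in a Nutshell}

\paragraph{Signed Counting.}
For a node $v$ and a color $c$, let $y(c)$ be one minus the number of paths of length at most two from $v$ to a node colored $c$. Free colors have $y(c)=1$ and all others have $y(c)\le 0$. There are more colors than paths, so the entries of $y$ have a positive sum. Hence $\|y\|_1$ is less than twice the palette size, and linear sketches of $y$ yield a uniform free color, whatever the graph and the current coloring.

Finding a free color by comparing counts is a known idea. It drives the binary searches of \cite{FM25,FHN24}, and \cite{CMNS24} makes the result uniform by symmetry. What we add is the norm bound, which lets us subsample and apply sparse recovery as in $\ell_0$-sampling \cite{JST11}. Sparse recovery was used for coloring, with another purpose, in \cite{AKM22}.

\paragraph{Two Nodes for Two Colors.}
Earlier algorithms first generate slack by a random color trial \cite{Reed98,EPS15}. They then hand out the remaining colors of each almost-clique in a synchronized trial \cite{HKMT21,HKNT22}. We do both at once, starting from the empty coloring: each cluster assigns a random pair of its nodes to each pair of colors. Adjacent partners take different colors, while non-adjacent ones may share a color and create slack.

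\paragraph{What We Keep.}
The clustering is a light version of the almost-clique decomposition by friends and popular nodes \cite{HSS18,ACK19,HKMN20}, computed from sketches of neighborhoods as in \cite{HNT22,FHN25}. Its guarantee in terms of sparsity is that of \cite{HKMT21}. The degree reduction is the squaring argument of \cite{HKMT21,FHN23}, without layers. We finish by shattering \cite{BEPS16}, hashing colors within the blocks of a network decomposition \cite{HKMN20}, and keeping the best of many parallel attempts \cite{Gha19}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} presents the algorithm and derives Theorem~\ref{thm:main} from four propositions, which are proved in Sections~\ref{sec:paired} to~\ref{sec:finish}. Two standard probabilistic arguments are in the appendices.

\section{Preliminaries \& Definitions}\label{sec:prelim}

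Let $q=\Delta^2+1$ and $[q]=\{1,\dots,q\}$. We assume that $\Delta\ge1$ and that $n$ is large. Logarithms are binary, and $\tO(x)$ stands for $x\poly(\log x)$. We fix a power of two $k=\Theta(\log n)$ with a large enough leading constant. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $n^{O(1)}2^{-\Omega(k)}$, which the choice of $k$ makes smaller than any desired $n^{-c}$. Union bounds over polynomially many events are left implicit.

\paragraph{Neighbors and Relays.}
Unless $G$ is mentioned, adjacency refers to $H=G^2$. We write $N(v)$ for the neighborhood of $v$ in $H$ and $N[v]=N(v)\cup\{v\}$, and likewise $N_G(v)$ and $N_G[v]$. An \emph{anti-edge} is a pair of distinct non-adjacent nodes.

The nodes of $N_G(v)$ are the \emph{relays} of $v$. We say that relay $r$ \emph{reports} the at most $\Delta$ nodes of $N_G[r]\setminus\{v\}$ to $v$. Every neighbor of $v$ is reported at least once, and there are at most $q-1$ reports in all. Relays never transmit their reports, only short aggregates of them.

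\paragraph{Palettes and Slack.}
The algorithm extends a proper partial coloring of $H$ with colors in $[q]$. The palette $\Psi(v)$ consists of the colors used by no neighbor of $v$, and we call them \emph{free} for $v$. The \emph{slack} $s(v)$ is $|\Psi(v)|$ minus the number of uncolored neighbors of $v$. It is an integer in $[q]$, it never decreases, and
\begin{equation}\label{eq:slack}
s(v)\ \ge\ q-|N(v)|+\#\{\text{colors used at least twice in }N(v)\}\ .
\end{equation}

\subsection{Readable Tapes}

Each node draws all its random choices in advance, and we call the result its \emph{tape}. Tapes are independent samples from one finite probability space that depends only on $n$ and $\Delta$. Every step of the algorithm uses a fresh part of them.

We describe the algorithm as if \emph{any node that knows $\ID(v)$ could read the tape of $v$}. This is justified by Newman's argument \cite{New91}, which also underlies the representative sets and hash functions of \cite{HN23,HNT22,FHN23}. We apply it once, to the whole algorithm. The proof is in Appendix~\ref{sec:tapes}.

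\begin{lemma}[Readable Tapes]\label{lem:tapes}
Let $\eta=1/\poly(n)$. If a $T$-round algorithm with readable tapes fails with probability at most $\eta$ on every input, then some $O(T)$-round \congest algorithm fails with probability at most $3\eta$ on every input.
\end{lemma}

\subsection{Network Decomposition}

Maus, Peltonen and Uitto adapted the decomposition of \cite{GGHIR23} to power graphs and long identifiers. We state their result in the setting where \cite[Appendix F]{FHN23} also applies it, with loose parameters that suffice for us.

\begin{proposition}[{\cite[Appendix A]{MPU23}}]\label{prop:nd}
Let $G'$ be a network with $O(\log n)$-bit identifiers and messages whose connected components have $\poly(\log n)$ nodes. In $\tO(\log^3\log n)$ rounds, a deterministic algorithm partitions its nodes into \emph{blocks}, and the blocks into $\tO(\log\log n)$ \emph{classes}, such that:
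\begin{enumerate}
\item distinct blocks of one class are at distance more than $4$ in $G'$;
\item each block is contained in a rooted tree of $G'$ of depth $\tO(\log\log n)$, and each edge lies in $\tO(\log\log n)$ trees of any one class.
\end{enumerate}
\end{proposition}

\section{Overview of the Full Algorithm}\label{sec:overview}

\begin{algorithm}[ht]
\caption{Distance-2 coloring}\label{alg:main}
Compute clusters and run \paired\hfill(Section~\ref{sec:paired})\;
Each uncolored node joins one of $g=O(1)$ groups uniformly at random\;
\ForEach{group, in turn}{
  Run \trycolor $O(\log\log n)$ times in the group\hfill(Sections~\ref{sec:reduce} and~\ref{sec:sample})\;
  Color the rest of the group\hfill(Section~\ref{sec:finish})\;
}
\end{algorithm}

\paragraph{The First Trial (Step 1).}
Only this step looks at the density of the graph. Later steps use the following guarantee and ignore the clusters.

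\begin{proposition}[Paired Trial]\label{prop:paired}
There is a universal integer $C$ and an $O(1)$-round algorithm computing a partial coloring in which, w.h.p., for all $t\ge0$, every node has at most $C(t+k^2)$ uncolored neighbors of slack at most $t$.
\end{proposition}

\paragraph{Ordinary Trials (Step 4).}
From then on, nodes draw colors from their true palettes.

\begin{proposition}[Palette Sampling]\label{prop:sample}
Given any partial coloring, all uncolored nodes can do the following in parallel in $O(\log\log n)$ rounds. Using only its own tape, node $v$ computes a power of two $p_v$ with
\begin{equation}\label{eq:rate}
1/80\ \le\ p_v|\Psi(v)|\ \le\ 1/8\ ,
\end{equation}
and a color $c_v\in\Psi(v)$. It succeeds w.h.p. Conditioned on success and on $p_v$, the color $c_v$ is uniform in $\Psi(v)$.
\end{proposition}

In the analysis we replace the output of a failed call by a valid $p_v$ and a uniform free color. W.h.p.\ this changes nothing, so we may assume that sampling never fails.

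The uncolored nodes of the current group are \emph{active}. In \trycolor, each active node $v$ computes $p_v$ and $c_v$. Active nodes are ordered by decreasing $p_v$, with ties broken by identifier, so that small palettes come first. Node $v$ adopts $c_v$ unless an earlier active neighbor drew the same color, which its relays check in $O(1)$ rounds.

\begin{proposition}[Shattering]\label{prop:shatter}
Suppose that, for all $t\ge0$, every node has at most $t/100+k^2$ active neighbors of slack at most $t$. After $O(\log\log n)$ runs of \trycolor, w.h.p., the active nodes induce components of size $\poly(\log n)$ in $H$.
\end{proposition}

\paragraph{Finishing (Step 5).}
The tools behind Proposition~\ref{prop:sample} also color the small components.

\begin{proposition}[Small Components]\label{prop:finish}
Let $U$ be a set of uncolored nodes such that the components of $H[U]$ have at most $M=\poly(\log n)$ nodes, where $M$ is known. Then $U$ can be colored w.h.p.\ in $\tO(\log^5\log n)$ rounds.
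\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $g=200C$. By Proposition~\ref{prop:paired} and the Chernoff bound (Lemma~\ref{lem:chernoff}(a)), w.h.p.\ every node has, in each group, at most
\[ 2C(t+k^2)/g+k\ \le\ t/100+k^2 \]
neighbors of slack at most $t$. Slack never decreases, so this still holds when the group's turn comes. Propositions~\ref{prop:shatter} and~\ref{prop:finish} then color the group in $O(\log^2\log n)+\tO(\log^5\log n)=O(\log^6\log n)$ rounds. There are $O(1)$ groups, and Lemma~\ref{lem:tapes} removes the assumption that tapes are readable.
\end{proof}

\section{Clusters \& The Paired Trial}\label{sec:paired}

This section proves Proposition~\ref{prop:paired}. If $q<100$, the empty coloring satisfies it, so we assume $q\ge100$.

\subsection{Computing Clusters}

Define the \emph{dissimilarity} of two nodes and the \emph{sparsity} of a node by
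\[
\delta(u,v)=q-|N[u]\cap N[v]|
\qquad\text{and}\qquad
\zeta_v=q-\frac1q\sum_{u\in N[v]}|N[u]\cap N[v]|\ .
\]
Both lie in $[0,q]$. The function $\delta$ obeys the triangle inequality, because $|N[u]\cap N[w]|\ge|N[u]\cap N[v]|+|N[v]\cap N[w]|-q$.

\begin{fact}\label{fact:sparsity}
For every node $v$:
\begin{enumerate}
\item[(a)] at least $q-100\zeta_v$ nodes $u\in N[v]$ have $\delta(u,v)\le q/100$;
\item[(b)] at most $2\zeta_v$ nodes $u\notin N[v]$ have $\delta(u,v)\le q/2$;
\item[(c)] if $N(v)$ contains exactly $m$ anti-edges, then $\zeta_v\le 2(q-|N[v]|)+2m/q$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Pad the sum defining $\zeta_v$ with zeros so that it has $q$ terms. Each term is at most $q$, and their shortfalls from $q$ add up to $q\zeta_v$. So at most $100\zeta_v$ terms fall short by more than $q/100$.

(b) We have $\sum_{u\in V}|N[u]\cap N[v]|=\sum_{w\in N[v]}|N[w]|\le q^2$. Hence the terms with $u\notin N[v]$ add up to at most $q\zeta_v$.

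(c) The sum defining $\zeta_v$ equals $|N[v]|^2-2m$, and $q^2-|N[v]|^2\le2q(q-|N[v]|)$.
\end{proof}

\begin{lemma}[Clusters]\label{lem:clusters}
In $O(1)$ rounds, we can partition $V$ into clusters such that, w.h.p., every node $v$ of every cluster $K$ satisfies
\begin{equation}\label{eq:clusters}
|N[v]\cap K|\ge q-1000\zeta_v
\qquad\text{and}\qquad
|K\setminus N[v]|\le2\zeta_v\ .
\end{equation}
Each cluster has its own leader, which may lie outside it. The nodes of $K$ learn the identifier of the leader, the size $|K|$, and distinct indices in $[|K|]$.
\end{lemma}

\begin{proof}
\emph{Friends.}
Each node draws $k$ independent bits, each equal to one with probability $1/q$. Each node $v$ computes the bitwise OR of these strings over $N[v]$ and sends it to its relays. A relay that reports $u$ to $v$ then knows the OR over each of the sets $X=N[u]$, $N[v]$ and $N[u]\cup N[v]$.

The bits of such an OR are independently zero with probability $(1-1/q)^{|X|}$. On $[0,2q]$, the function $x\mapsto(1-1/q)^x$ decreases at rate at least $1/(16q)$. By Hoeffding's inequality, the fraction of zeros thus determines $|X|$ to within $q/600$ w.h.p., and inclusion-exclusion gives $\delta(u,v)$ to within $q/200$. Adjacent nodes are \emph{friends} if this estimate is at most $3q/200$. All relays reach the same verdict, and for adjacent $u$ and $v$,
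\[
\delta(u,v)\le q/100\quad\Longrightarrow\quad u,v\text{ are friends}\quad\Longrightarrow\quad\delta(u,v)\le q/50\ .
\]
A node $v$ is \emph{popular} if at least $0.8q$ of its reports are of friends. Having a friend forces $|N[v]|\ge0.98q$, so at most $0.02q$ reports are repetitions. A popular node thus has at least $0.78q$ distinct friends.

\emph{Clusters.}
Set $\ell_0(v)=\ID(v)$ if $v$ is popular, and $\ell_0(v)=\infty$ otherwise. For $i=1,2,3$, let $\ell_i(v)$ be the minimum of $\ell_{i-1}$ over $v$ and its friends. The nodes with $\ell_3=\ID(w)$ form a cluster led by $w$. A node with $\ell_3=\infty$ forms a cluster by itself and leads it.

Two nodes of a cluster are at most six friendship hops apart, so their dissimilarity is below $q/2$. Fact~\ref{fact:sparsity}(b) gives the second bound in \eqref{eq:clusters}.

The first bound is trivial unless $\zeta_v\le q/1000$. In that case, $v$ has at least $0.9q-1$ friends by Fact~\ref{fact:sparsity}(a), so it is popular. Let $w\ne v$ be a popular node within four friendship hops of $v$. Then $|N[v]\cup N[w]|\le q+\delta(v,w)\le1.08q$. Both $v$ and $w$ have at least $0.78q$ friends in this union, so they share a friend, and $w$ is within two hops of $v$. It follows that $v$ and each of its friends have the same popular nodes within three hops. They therefore join the same cluster, and Fact~\ref{fact:sparsity}(a) gives the first bound.

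\emph{Indices.}
For $i\ge1$ and $\ell_i(v)<\infty$, give the pair $(v,i)$ a parent $(u,i-1)$ from which $v$ obtained its label. This defines one tree per label, and the vertices at depth three correspond to the members of the cluster. Count these vertices from the bottom up, then send $|K|$ and disjoint intervals of indices from the top down. Each relay merges the children that reach the same parent through it, so each link carries $O(1)$ numbers per level.
\end{proof}

\subsection{The Paired Trial}

Let $J=\lfloor q/2\rfloor$. A cluster $K$ has \emph{slots} $1,\dots,J_K$, where $J_K=\max(J,\lceil|K|/2\rceil)$, and each of its slots has two seats. By \eqref{eq:clusters}, for every $v\in K$,
\begin{equation}\label{eq:slots}
J\ \le\ J_K\ \le\ J+\zeta_v+1\ \le\ 2q\ .
\end{equation}
The procedure \paired is as follows.
\begin{enumerate}
\item Each cluster seats its nodes by a uniformly random injection, read from its leader's tape.
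\item Each node draws a fair bit. Nodes are ranked by their bit, and then by identifier.
\item A node in a slot $j\le J$ compares itself with its neighbors that have slot $j$, in any cluster. If it ranks below all of them, it adopts color $2j-1$. Otherwise, if it ranks above all of them, it adopts color $2j$.
\end{enumerate}
The coloring is proper, and relays perform the comparisons in $O(1)$ rounds.

For the analysis, fix clusters satisfying \eqref{eq:clusters}. For a fixed set of slots, the events that the various nodes land in that set are negatively correlated, since each cluster draws its seats without replacement. So Lemma~\ref{lem:chernoff}(c) applies to them. To \emph{reveal} slot $j$ is to expose its occupants in all clusters, together with their bits.

\begin{fact}\label{fact:reveal}
Suppose that at most $J/2$ slots of $[J]$ have been revealed, and let $j\in[J]$ be another slot.
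\begin{enumerate}
\item[(a)] An unrevealed node lands in slot $j$ with probability at most $5/q$, even conditioned on one or two other given nodes landing there.
\item[(b)] Two unrevealed nodes both land in slot $j$ with probability at least $1/(8q^2)$.
\end{enumerate}
\end{fact}

\begin{proof}
Clusters remain independent, and each seats its remaining nodes uniformly in its remaining slots. The number $x$ of these slots satisfies $q/5\le J/2\le x\le2q$. Given that $a\in\{0,1,2\}$ specified nodes of its cluster are in slot $j$, another node lands there with probability $(2-a)/(2x-a)$. This is always at most $1/x$, and the product of its values for $a=0$ and $a=1$ is at least $1/(2x^2)$.
\end{proof}

\begin{lemma}[Sparsity Gives Slack]\label{lem:slack}
After \paired, w.h.p., every node $v$ has $\zeta_v=O(s(v)+k)$.
\end{lemma}

\begin{proof}
Let $N(v)$ contain $m$ anti-edges. By \eqref{eq:slack} and Fact~\ref{fact:sparsity}(c), it suffices to show that $\Omega(m/q)-O(k)$ colors are used at least twice in $N(v)$. We may thus assume $m\ge4kq$.

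Reveal slots $1,\dots,\lfloor J/16\rfloor$ in order. An anti-edge of $N(v)$ is \emph{alive} while both its ends are unrevealed. Give each $u\in N(v)$ a weight equal to the number of anti-edges of $N(v)$ containing it, which is at most $q$. The nodes that we reveal have expected total weight at most $2m/16$. By Lemma~\ref{lem:chernoff}(c), their weight is w.h.p.\ at most $m/4+kq\le m/2$. In that case, at least $m/2$ anti-edges stay alive throughout.

Consider the moment before slot $j$ is revealed. For a live anti-edge $uw$, let $E_{uw}$ be the event that $u$ and $w$ land in slot $j$ with bit $0$, and that all other nodes of $N[u]\cup N[v]\cup N[w]$ in slot $j$ have bit $1$. If it occurs, both $u$ and $w$ adopt color $2j-1$. Given that $u$ and $w$ land in slot $j$, the number $Y$ of those other nodes has mean at most $3q\cdot5/q=15$. By Fact~\ref{fact:reveal}(b) and Jensen's inequality,
\[
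\Pr(E_{uw})\ \ge\ \frac1{8q^2}\cdot\frac14\cdot\Exp[2^{-Y}]\ \ge\ \frac{2^{-20}}{q^2}\ .
\]
These events are pairwise disjoint, as $E_{uw}$ implies that $u$ and $w$ are the only nodes of $N(v)$ in slot $j$ with bit $0$.

Let $X_j$ indicate that some $E_{uw}$ occurs in slot $j$, or that fewer than $m/2$ anti-edges were alive before it. Whatever the past, $X_j=1$ with probability at least $2^{-21}m/q^2$. By Lemma~\ref{lem:chernoff}(b), w.h.p.\ $\sum_jX_j\ge\Omega(m/q)-k$. When $m/2$ anti-edges stay alive, each $j$ with $X_j=1$ gives a different repeated color.
\end{proof}

\begin{lemma}[Few Dense Nodes Remain]\label{lem:leftover}
After \paired, w.h.p., for all $v\in V$ and $t\in[q]$, the set $A=\{u\in N(v):\zeta_u\le t\}$ contains $O(t+k^2)$ uncolored nodes.
\end{lemma}

\begin{proof}
By \eqref{eq:slots}, a node of $A$ lands beyond slot $J$ with probability at most $(t+1)/J$. It lands in any given slot with probability at most $1/J$. Since $|A|\le q\le3J$, Lemma~\ref{lem:chernoff}(c) shows that w.h.p.\ only $O(t+k)$ nodes of $A$ land beyond slot $J$, and at most $2k$ land in any one slot.

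A node in a slot $j\le J$ with at most one neighbor in that slot gets colored. So if it stays uncolored, it shares its slot with a neighbor from another cluster. Let $X_j$ count the nodes of $A$ in slot $j$ that have such a neighbor.

Split $[J]$ into two halves. Treat each half separately, revealing its slots one by one. By \eqref{eq:clusters}, a node of $A$ has at most $1000t$ neighbors outside its cluster. Fact~\ref{fact:reveal}(a) then gives, whatever the past,
\[ \Exp[X_j]\ \le\ q\cdot1000t\cdot(5/q)^2\ =\ O(t/q)\ . \]
Lemma~\ref{lem:chernoff}(a), applied to the variables $\min(X_j/(2k),1)$, yields $\sum_j\min(X_j,2k)=O(t+k^2)$ w.h.p. This proves the lemma, as w.h.p.\ no $X_j$ exceeds $2k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paired}]
By Lemma~\ref{lem:slack}, a node of slack at most $t$ has sparsity $O(t+k)$. By Lemma~\ref{lem:leftover}, every neighborhood contains $O(t+k^2)$ such nodes that are uncolored.
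\end{proof}

\section{Reducing The Degree With Slack}\label{sec:reduce}

This section proves Proposition~\ref{prop:shatter}, assuming Proposition~\ref{prop:sample}.

\begin{lemma}[Degree Reduction]\label{lem:degree}
Under the hypothesis of Proposition~\ref{prop:shatter}, after $\lceil\log\log q\rceil$ runs of \trycolor, w.h.p., every node has $O(\log^4n)$ active neighbors.
\end{lemma}

\begin{proof}
Let $s_0(u)$ be the slack of $u$ before the first run, so that $s_0(u)\le|\Psi(u)|$ at all later times. Say that $I(\rho,P)$ holds if, for all $t\ge0$, every node has at most $\rho t+P$ active neighbors $u$ with $s_0(u)\le t$. We claim that if $I(\rho,P)$ holds before a run and $P\ge k$, then w.h.p.\ $I(50\rho^2,3P)$ holds after it.

Condition on all values $p_u$, and expose the colors in the order used by \trycolor. Let $u$ be an active node with $s_0(u)>P/\rho$. Every earlier active neighbor $w$ has $p_w\ge p_u$, so $s_0(w)\le|\Psi(w)|\le10|\Psi(u)|$ by \eqref{eq:rate}. The number of these neighbors is therefore at most $10\rho|\Psi(u)|+P\le11\rho|\Psi(u)|$. Whatever they drew, $u$ stays uncolored with probability at most $11\rho$.

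Now fix a node $v$. At most $2P$ of its active neighbors have $s_0\le P/\rho$. For $t>P/\rho$, at most $2\rho t$ of them have $P/\rho<s_0\le t$. By Lemma~\ref{lem:chernoff}(a), w.h.p.\ at most $44\rho^2t+k$ of the latter stay uncolored. This proves the claim.

Initially $I(1/100,k^2)$ holds, so $I(2^{-2^i}/50,\,3^ik^2)$ holds after $i$ runs. Taking $i=\lceil\log\log q\rceil$ and $t=q$ bounds the number of active neighbors by $1+3^ik^2=O(\log^4n)$.
\end{proof}

The rest is the usual shattering argument \cite{BEPS16}.

\begin{proof}[Proof of Proposition~\ref{prop:shatter}]
Let $H_0$ be the subgraph of $H$ induced by the active nodes after Lemma~\ref{lem:degree}, and let $d=O(\log^4n)$ bound its degrees. Consider any later run, and condition on the coloring at its start. Call an active node $v$ \emph{lucky} if no active neighbor draws $c_v$. Lucky nodes get colored.

Let $x_{u,c}$ be the probability that an active neighbor $u$ of $v$ draws $c$. Since $u$ has an uncolored neighbor, $|\Psi(u)|\ge2$ and $x_{u,c}\le1/2$. Also $\sum_{u,c}x_{u,c}$ is the number of active neighbors of $v$, which is less than $|\Psi(v)|$. Using $1-x\ge4^{-x}$ on $[0,1/2]$ and Jensen's inequality,
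\[
\Pr(v\text{ is lucky})\ \ge\ \frac1{|\Psi(v)|}\sum_{c\in\Psi(v)}4^{-\sum_ux_{u,c}}\ \ge\ \frac14\ .
\]
Within this run, nodes at pairwise distance at least three in $H_0$ are lucky independently. Hence a fixed set of $k$ such nodes stays entirely uncolored through $T$ runs with probability at most $(3/4)^{Tk}$.

Suppose that a connected set of more than $k(d^2+1)$ nodes stays uncolored. Pick one of its nodes. Then repeatedly pick another one at distance exactly three in $H_0$ from the set already picked. Balls of radius two have at most $d^2+1$ nodes, so we can pick $k$ nodes. They are at pairwise distance at least three, and they are connected in $H_0^3$. Such a set is the vertex set of a walk of length $2(k-1)$ in $H_0^3$, so there are at most $nd^{6k}$ possibilities for it. For a suitable $T=O(\log d)$, we have $nd^{6k}(3/4)^{Tk}\le n2^{-k}$.
\end{proof}

\section{Sampling Colors Under Congestion}\label{sec:sample}

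This section proves Proposition~\ref{prop:sample}. Fix a partial coloring and an uncolored node $v$. The procedures below involve only $v$ and its relays, so all nodes can run them in parallel. Their random choices come from the tape of $v$, which the relays can read.

\subsection{The Signed Count}

For $c\in[q]$ and $S\subseteq[q]$, define
\[
y_v(c)=1-\#\{\text{reports to $v$ of nodes colored }c\}
\qquad\text{and}\qquad
y_v(S)=\sum_{c\in S}y_v(c)\ .
\]
We drop the subscript in this section. We have $y(c)=1$ if $c$ is free, and $y(c)\le0$ otherwise. Therefore $\sum_{c\in S}|y(c)|=2|S\cap\Psi(v)|-y(S)$, and
\begin{equation}\label{eq:key}
y(S)>0\quad\Longrightarrow\quad\sum_{c\in S}|y(c)|<2\,|S\cap\Psi(v)|\ .
\end{equation}
There are at most $q-1$ reports, so $|y(S)|\le q$ for all $S$, and $y([q])>0$. In particular,
\begin{equation}\label{eq:norm}
\|y\|_1<2|\Psi(v)|\ .
\end{equation}
If the relays know $S$, then $y(S)$ is $|S|$ minus a sum of one count per relay. Node $v$ can thus evaluate a linear combination of such values modulo any integer by receiving one residue from each relay.

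\begin{lemma}[Recovery]\label{lem:recover}
Suppose that $v$ and its relays know sets $A_1,\dots,A_m\subseteq[q]$. Suppose also that $z=(y(A_1),\dots,y(A_m))$ belongs to a known family of at most $2^{tk}$ vectors, where $t\ge1$. Then $v$ can learn $z$ w.h.p.\ in $O(t)$ rounds.
\end{lemma}

\begin{proof}
Discard the vectors with an entry outside $[-q,q]$. The others are distinct modulo a prime $Q\in(2q,4q)$. Node $v$ obtains the inner products modulo $Q$ of $z$ with $\lceil(t+1)k/\log Q\rceil$ independent uniform vectors of $\mathbb F_Q^m$. This takes $O(tk)$ bits per relay. Any other member of the family has the same inner products with probability at most $2^{-(t+1)k}$, so w.h.p.\ only $z$ matches them.
\end{proof}

\subsection{Subsampling the Colors}

We first estimate the palette size, using the parity test of \cite{KOR00}.

\begin{lemma}[Rate]\label{lem:rate}
In $O(\log\log n)$ rounds, w.h.p., $v$ finds a power of two $p_v$ satisfying \eqref{eq:rate}.
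\end{lemma}

\begin{proof}
Let $Z$ be the number of odd entries of $y$. By \eqref{eq:norm}, $|\Psi(v)|\le Z\le2|\Psi(v)|$. If $S$ contains each color independently with probability $2^{-i}$, then $y(S)$ is odd with probability
\[ \pi_i=\tfrac12\bigl(1-(1-2^{1-i})^Z\bigr)\ \le\ 2^{-i}Z\ . \]
To test level $i$, node $v$ learns the parity of $y(S)$ for $k$ independent such sets, which takes $O(1)$ rounds. The level is \emph{high} if at least $k/4$ parities are odd, and \emph{low} otherwise. By Hoeffding's inequality, w.h.p., high levels have $\pi_i\ge1/5$ and low levels have $\pi_i\le3/10$. So level $1$ is high and level $\lceil\log(10q)\rceil$ is low.

With $O(\log\log n)$ tests, binary search finds a high level $i$ such that $i+1$ is low. The first property gives $2^{-i}Z\ge1/5$. The second gives $(1-2^{-i})^Z\ge2/5>1/e$, and hence $2^{-i}Z\le1$. We set $p_v=2^{-i}/8$.
\end{proof}

Node $v$ announces $p_v$ to its relays. A \emph{sample} of $v$ is a set containing each color independently with probability $p_v$. It is \emph{clean} if it contains exactly one color with $y(c)\ne0$, and that color is free. By \eqref{eq:norm} and \eqref{eq:rate},
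\begin{equation}\label{eq:clean}
\Pr(\text{a sample is clean})\ \ge\ p_v|\Psi(v)|\,(1-p_v)^{2|\Psi(v)|}\ \ge\ \tfrac34\,p_v|\Psi(v)|\ \ge\ \tfrac3{320}\ .
\end{equation}
The next lemma evaluates $k$ samples at once. We use it with $M=1$ here, and with larger $M$ in Section~\ref{sec:finish}.

\begin{lemma}[Many Samples]\label{lem:many}
Let $S_1,\dots,S_k$ be independent samples of $v$. Let $h_1,\dots,h_k:[q]\to[M]$ be known to $v$ and its relays, with $M\le\poly(\log n)$. Then, w.h.p., each $S_i$ contains at most $k$ free colors, and $v$ learns $y(S_i\cap h_i^{-1}(a))$ for all $i\in[k]$ and $a\in[M]$ in $O(\log\log n)$ rounds.
\end{lemma}

\begin{proof}
Let $W=\sum_i\sum_{c\in S_i}\log(1+|y(c)|)$. By independence, \eqref{eq:norm} and \eqref{eq:rate},
\[
\Exp[2^W]=\prod_{c\in[q]}\bigl(1+p_v|y(c)|\bigr)^k\ \le\ e^{kp_v\|y\|_1}\ \le\ e^{k/4}\ .
\]
By Markov's inequality, w.h.p.\ $W\le k$. Then there are at most $k$ pairs $(i,c)$ with $c\in S_i$ and $y(c)\ne0$, which gives the first claim. The triples $(i,h_i(c),y(c))$ of these pairs determine all the required sums, and they can be written down with $O(k\log(kM)+W)$ bits. So the vector of sums lies in a fixed family of size $2^{O(k\log\log n)}$, and Lemma~\ref{lem:recover} applies.
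\end{proof}

\subsection{Extracting a Free Color}

To isolate a free color, we repeatedly halve their number. As it drops, we can afford to hash into more parts, a trade-off familiar from amortized equality testing \cite{FKNN95}.

\begin{lemma}[Extraction]\label{lem:extract}
Suppose that $v$ and its relays know a set $S$ with $y(S)>0$ and at most $k$ free colors. Then $v$ can find a color of $S\cap\Psi(v)$ w.h.p.\ in $O(\log\log n)$ rounds.
\end{lemma}

\begin{proof}
We go through $F=k,k/2,\dots,2$, maintaining that $y(S)>0$ and that $S$ has at most $F$ free colors. Throw the colors of $S$ independently and uniformly into $B=2^{4k/F}$ parts. By \eqref{eq:key}, the sums of $y$ over the parts form an integer vector of $\ell_1$-norm less than $2F$. There are at most $(2B+1)^{2F}=2^{O(k)}$ such vectors, so $v$ learns the sums in $O(1)$ rounds by Lemma~\ref{lem:recover}.

Node $v$ replaces $S$ by the first part with a positive sum, and sends the $O(k)$-bit index of that part to its relays. The probability that some part receives more than $F/2$ free colors is at most $2^FB^{-F/2}\le2^{-k}$. So w.h.p.\ the invariant holds for $F/2$.

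In the end, $y(S)>0$ and $S$ has at most one free color. Hence it has exactly one, and $y$ vanishes on the rest of $S$. That color equals $\sum_{c\in S}c\,y(c)$, which $v$ learns in $O(1)$ rounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Node $v$ computes $p_v$ by Lemma~\ref{lem:rate}, draws $k$ samples, and learns all $y(S_i)$ by Lemma~\ref{lem:many} with $M=1$. By \eqref{eq:clean}, w.h.p.\ some sample is clean, and so has a positive sum. Node $v$ applies Lemma~\ref{lem:extract} to the first sample with a positive sum. The call succeeds if none of the bad events in these steps occurs.

For uniformity, let $c$ and $c'$ be free, and exchange them in all the random sets and partitions on the tape. This preserves the distribution of the tape. Since $y(c)=y(c')$, it also preserves the sum of $y$ over each of these sets and parts, the value $p_v$, and success. It exchanges the outputs $c$ and $c'$, which are therefore equally likely.
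\end{proof}

\section{Coloring Small Components}\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:finish}]
\emph{Decomposing $U$.}
Each node $r$ with $N_G[r]\cap U\ne\emptyset$ announces the node $w_r$ of smallest identifier in this set. Each $v\in U$ considers the distinct nodes $w\ne v$ among the $w_r$ with $r\in N_G[v]$. For each of them it selects one such $r$, which gives a path of length at most two from $v$ to $w$. Let $G'$ consist of $U$ and the selected paths.

The ends of two intersecting paths all lie in one component of $H[U]$. So the components of $G'$ have at most $M+M^2$ nodes, and we can apply Proposition~\ref{prop:nd} to $G'$. If $u,v\in U$ are adjacent in $H$, then some $r$ lies in $N_G[u]\cap N_G[v]$, and both $u$ and $v$ are within distance two of $w_r$ in $G'$. Hence nodes of $U$ in distinct blocks of one class are non-adjacent in $H$.

We process the classes in turn, and the blocks of a class in parallel. The \emph{players} of a block are its nodes in $U$ that are still uncolored. Each block repeats the following phase.

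\emph{A phase.}
The tape of the root of the block's tree provides independent uniformly random functions $h_1,\dots,h_k:[q]\to[M]$. The players and their relays read them after receiving the root's identifier.
\begin{enumerate}
\item Each player $v$ computes $p_v$ by Lemma~\ref{lem:rate}, draws samples $S_{v,1},\dots,S_{v,k}$, and applies Lemma~\ref{lem:many}.
\item In \emph{attempt} $i\in[k]$, player $v$ \emph{bids} the least $a$ with $y_v(S_{v,i}\cap h_i^{-1}(a))>0$, if there is one. It \emph{wins} the attempt if it bids and no adjacent player makes the same bid. Players send all their bids to their relays, which tell them where they won.
\item The root learns the number of winners of each attempt and announces an attempt $i$ with the most winners.
\item Each winner $v$ of that attempt, with bid $a$, adopts a free color of $S_{v,i}\cap h_i^{-1}(a)$ found by Lemma~\ref{lem:extract}.
\end{enumerate}
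Adjacent winners adopt colors with different values under $h_i$, so the coloring stays proper.

\emph{Progress.}
Fix values $p_v$ satisfying \eqref{eq:rate}, an attempt $i$ and a player $v$. If $S_{v,i}$ is clean, then $v$ bids. A set with a positive sum contains a free color. So an adjacent player $u$ can make the same bid only if $h_i(c)=h_i(c')$ for some $c\in S_{v,i}\cap\Psi(v)$ and $c'\in S_{u,i}\cap\Psi(u)$. Separating the cases $c=c'$ and $c\ne c'$, the expected number of such triples $(u,c,c')$ is at most
\[
\sum_u p_vp_u\Bigl(|\Psi(u)|+\frac{|\Psi(u)||\Psi(v)|}M\Bigr)
\ \le\ \sum_u\frac{p_v}8\Bigl(1+\frac{|\Psi(v)|}M\Bigr)
\ \le\ \frac{p_v|\Psi(v)|}4\ .
\]
The last step uses that $v$ has at most $\min(|\Psi(v)|,M)$ adjacent players. By \eqref{eq:clean}, $v$ wins with probability at least $p_v|\Psi(v)|/2\ge1/160$.

The fraction of players winning attempt $i$ thus has mean at least $1/160$, so it is at least $1/320$ with probability at least $1/320$. The $k$ attempts are independent. Hence, w.h.p., a phase colors at least a $1/320$ fraction of the players, and $O(\log\log n)$ phases color them all.

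\emph{Running time.}
Steps 1, 2 and 4 take $O(\log\log n)$ rounds. Step 3 adds up $k$ counters of $O(\log\log n)$ bits along each tree. Multiplying by the depth and the congestion of the trees, a phase takes $\tO(\log^3\log n)$ rounds. There are $\tO(\log^2\log n)$ phases over all classes, for a total of $\tO(\log^5\log n)$ rounds.
\end{proof}

\appendix

\section{Concentration Inequalities}

\begin{lemma}[Chernoff Bounds]\label{lem:chernoff}
Let $X=\sum_iX_i$, where the variables $X_i\in[0,1]$ are exposed one at a time. Let $\mu=\sum_i\mu_i$ for fixed numbers $\mu_i$.
\begin{enumerate}
\item[(a)] If $\Exp[X_i\mid\text{past}]\le\mu_i$ always holds, then $\Pr(X>2\mu+k)\le e^{-k}$.
\item[(b)] If $\Exp[X_i\mid\text{past}]\ge\mu_i$ always holds, then $\Pr(X<\mu/2-k)\le e^{-k}$.
\item[(c)] Suppose $X_i=w_iI_i$ for fixed weights $w_i\in[0,1]$ and indicators $I_i$ that are negatively correlated, meaning that $\Exp\prod_{i\in A}I_i\le\prod_{i\in A}\Exp I_i$ for all sets $A$. Then $\Pr(X>2\Exp X+k)\le e^{-k}$.
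\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,1]$, we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Successive conditioning gives $\Exp e^X\le e^{2\mu}$ in (a) and $\Exp e^{-X}\le e^{-\mu/2}$ in (b). In (c), expanding $\prod_i(1+2w_iI_i)$ gives $\Exp e^X\le e^{2\Exp X}$. Markov's inequality concludes each case.
\end{proof}

We also use the bounded differences inequality \cite{McD89}. If changing any one of $m$ independent variables changes a function $f$ of them by at most $b$, then $\Pr(|f-\Exp f|>\varepsilon)\le2\exp(-2\varepsilon^2/(mb^2))$. Hoeffding's inequality is the case where $f$ is the average of $m$ independent bits and $b=1/m$.

\section{Proof of \texorpdfstring{Lemma~\ref{lem:tapes}}{the Readable Tapes Lemma}}\label{sec:tapes}

Let $R=\poly(n)$ be a power of two with $R\ge n^5/\eta^2$, and suppose that all nodes know a table of $R$ tapes. Each node picks a uniform row of the table as its tape. Whenever its identifier is sent, the $O(\log n)$-bit index of that row is attached. Tapes are then readable, at a constant-factor cost in rounds. It remains to find a table that works for all inputs.

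Draw the rows independently from the distribution of tapes. For a fixed input, let $f$ be the failure probability over the nodes' choices of rows, viewed as a function of the table. Nodes that pick distinct rows have independent tapes, so $\Exp f\le\eta+n^2/R\le2\eta$. A given row is picked with probability at most $n/R$, so changing it changes $f$ by at most $n/R$. By the bounded differences inequality,
\[ \Pr(f>3\eta)\ \le\ 2\exp(-2\eta^2R/n^2)\ \le\ 2e^{-2n^3}\ . \]
There are $2^{O(n^2\log n)}$ inputs, counting identifiers and port numbers. Hence some table has $f\le3\eta$ on all of them. Knowing $n$ and $\Delta$, every node finds the lexicographically first such table by exhaustive search, without communication. \qed

\end{document}
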